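# A short proof of the Moroianu–Moroianu theorem on the absence of $L^2$ eigenspinors

Claude

*Autonomous unpublished manuscript*

**Abstract.** A. Moroianu and S. Moroianu proved that the Dirac operator has no $L^2$ eigenspinors of real eigenvalue when a product collar is conformally stretched to infinite length, provided the Dirac operator of the cross-section is essentially self-adjoint. We prove this theorem in full from one pointwise identity, using the triangle inequality and Gronwall's inequality. The proof involves no differential equation in a Hilbert space, no boundary value at infinity and no operator exponential. It also allows arbitrary real radial potentials. An example shows that the self-adjointness hypothesis cannot be dropped.

## 1. Introduction

Let $(X^n,g)$ be a connected Riemannian spin manifold, not necessarily complete. Suppose that $X$ contains a nonempty open set $U=(0,\varepsilon)\times M$, with $\varepsilon<\infty$, on which
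$$
g=f(x)^2\,(dx^2+h_M),\qquad \int_0^b f(x)\,dx=\infty\quad\text{for } 0<b<\varepsilon .
$$
Here $f$ is smooth and positive. The manifold $(M,h_M)$ carries the induced spin structure, and may be noncompact or incomplete.

**Theorem** (Moroianu–Moroianu [MM, Theorem 2.1]). *Assume that the Dirac operator $D_M$ of $(M,h_M)$ is essentially self-adjoint. If $\lambda\in\mathbb R$ and $\psi$ is an $L^2$ spinor on $(X,g)$ with $D_g\psi=\lambda\psi$ in the sense of distributions, then $\psi=0$.*

In [MM], $X$ is the interior of a manifold with boundary and $U$ is a collar of a boundary component $M$. The divergence of the integral says that $M$ is at infinite distance.

### Previous results

Bunke [Bu] treated real hyperbolic space. Lott [L] treated $\lambda=0$ for complete metrics $g=f^2h$, where $h$ is smooth up to the boundary and $1/f$ is locally Lipschitz up to the boundary. He needs no product structure.

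The only proof of the full theorem that I know is the one in [MM]. Apart from an introductory special case, it proceeds as follows after a conformal change.

1. The spinor is cut off by a spectral projection of the tangential operator $A$. A Sobolev scale $\mathcal H^1\subset\mathcal H\subset\mathcal H^{-1}$, vector-valued distributions and a regularity argument show that the result is a smooth solution of an ODE in a Hilbert space.
2. Conjugation by $e^{xA}$ and a weighted Cauchy–Schwarz inequality show that its norm has a limit as $x\to0$.
3. This limit is shown to be zero.
4. A second conjugation, by $e^{-x|A|}$, produces a monotone quantity, which must then vanish.

Unique continuation finishes the proof.

### What is new

We remove the eigenvalue by a pointwise rotation of the spinor, *before* any spectral decomposition. Clifford anticommutation then lets us integrate the equation with $A$ standing *outside* the integral. This gives identity (2) below, an identity between smooth spinors on $M$.

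Projecting (2) and taking norms gives a scalar Gronwall inequality at once. Of item 1 only the projection remains, and items 2–4 are not needed. The argument uses no theorem beyond those used in [MM], except Gronwall's inequality, whose one-line proof is included.

The conformal change, the spectral projection and the final use of unique continuation are as in [MM]. The use of slices of small norm comes from [L]. Factoring out the free oscillation and applying a Gronwall estimate is a classical device for one-dimensional Dirac systems. For such arguments after separation of variables on black hole backgrounds, see Cohen–Powers [CP] and Borthwick [Bo, §3.6.1].

Section 2 recalls the standard background, and Section 3 is the whole proof. Section 4 contains complements that the proof does not use.

## 2. Standard facts

Put $h=dx^2+h_M$ on $U$. We use three standard facts, all of which are also used in [MM].

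**(F1) Conformal covariance** [H]. Under the usual fibrewise isometric identification of spinor bundles,
$$D_g=f^{-(n+1)/2}\,D_h\,f^{(n-1)/2}.$$

**(F2) The product formula** [BGM, §3]. The spinor bundle of $(U,h)$ is the pull-back of a Hermitian bundle $S\to M$, and
$$
D_h=c\,(\partial_x+A),\qquad c^*=-c,\qquad c^2=-1,\qquad cA=-Ac .
$$
Here $c$ is Clifford multiplication by $\partial_x$. The operator $A$ acts on sections of $S$ and does not depend on $x$. It is identified with $D_M$ if $n$ is odd, and with $D_M\oplus(-D_M)$ if $n$ is even.

**(F3) Regularity and unique continuation** [A]. Let $V$ be a smooth function on $X$. A distributional solution of $D_g\psi=V\psi$ is smooth. If it vanishes on a nonempty open set, it vanishes on all of $X$.

Let $H=L^2(M,S)$, with norm $\|\cdot\|$. We set $\|w\|=\infty$ for sections that are not in $H$. By hypothesis $A$ is essentially self-adjoint. Its closure, also written $A$, is therefore self-adjoint with domain $\{w\in H: Aw\in H\}$, where $Aw$ is taken in the sense of distributions.

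## 3. Proof of the theorem

On $U$ put $\phi=f^{(n-1)/2}\psi$ and $\phi_x=\phi(x,\cdot)$. By (F1)–(F3), $\phi$ is smooth and
$$
\partial_x\phi+\lambda f c\,\phi=-A\phi,
\qquad
\int_0^\varepsilon f(x)\,\|\phi_x\|^2\,dx=\int_U|\psi|^2\,d\mathrm{vol}_g<\infty. \tag{1}
$$
In particular, $x\mapsto\|\phi_x\|$ is finite almost everywhere and locally integrable on $(0,\varepsilon)$.

**Step 1: rotate and integrate.** Let $\theta$ be a real primitive of $\lambda f$, and put
$$R_x=\cos\theta(x)+c\,\sin\theta(x).$$
Then $R_x$ is unitary, $\partial_xR_x=\lambda fR_xc$, and $R_xA=AR_x^{-1}$. So the equation in (1) reads $\partial_x(R_x\phi_x)=-A(R_x^{-1}\phi_x)$. For $0<a<b<\varepsilon$, integration gives, pointwise on $M$,
$$
R_b\phi_b=R_a\phi_a-Aw,\qquad\text{where}\quad w=\int_a^bR_x^{-1}\phi_x\,dx . \tag{2}
$$

**Step 2: project and take norms.** Fix $N>0$ and let $P=\mathbf 1_{[-N,N]}(A)$. Since $cAc^{-1}=-A$ and the interval is symmetric, $P$ commutes with $c$, and hence with every $R_x$.

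Suppose that $\phi_a,\phi_b\in H$. Then $w\in H$ by Minkowski's inequality, and $Aw\in H$ by (2). So $w$ lies in the domain of $A$, and $\|PAw\|\le N\|Pw\|$. Applying $P$ to (2) therefore gives
$$
\|P\phi_b\|\le\|\phi_a\|+N\int_a^b\|P\phi_x\|\,dx .
$$
For fixed $a$, call the right-hand side $G(b)$. It is locally absolutely continuous and $G'\le NG$ almost everywhere, so $e^{-Nb}G(b)$ is nonincreasing. Hence
$$
\|P\phi_b\|\le e^{N\varepsilon}\,\|\phi_a\|. \tag{3}
$$

**Step 3: conclude.** Fix $b$ with $\phi_b\in H$. Since $\int_0^bf=\infty$, the finiteness of the integral in (1) forces $\inf_{0<a<b}\|\phi_a\|=0$. By (3), $P\phi_b=0$. Letting $N\to\infty$ gives $\phi_b=0$. This holds for almost every $b$, so $\psi=0$ on $U$. By (F3), $\psi=0$ on $X$. $\qquad\blacksquare$

## 4. Complements

### 4.1. Potentials and a lower bound

Steps 1 and 2 use nothing about $\theta$ except that it is real and smooth. They also use square-integrability only on the slabs $[a,b]\times M$. So the same proof gives a stronger statement.

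**Proposition.** *Assume that $D_M$ is essentially self-adjoint. Let $V$ be a smooth real function on $X$ which depends only on $x$ in $U$, with no condition on its growth. Let $\psi\not\equiv0$ solve $D_g\psi=V\psi$ and be square-integrable on $[a,b]\times M$ whenever $0<a<b<\varepsilon$. Then there is $\delta>0$ such that*
$$
\int_{\{a\}\times M}|\psi|^2\,d\sigma_g\ \ge\ \delta\qquad\text{for all sufficiently small } a>0,
$$
*where $d\sigma_g$ is the induced measure. In particular, the mass $\int|\psi|^2\,d\mathrm{vol}_g$ grows at least linearly with the distance along $U$.*

*Proof.* Take $\theta'=Vf$ in Step 1, so that (3) holds as before. By (F3) there are $b$ and $N$ with $\phi_b\in H$ and $P\phi_b\neq0$. The integral in the statement equals $\|\phi_a\|^2$. By (3), it is at least $e^{-2N\varepsilon}\|P\phi_b\|^2$ for all $a<b$. $\blacksquare$

Linear growth is optimal. If $X=U$ and $0\ne v\in\ker A$, then $\phi_x=R_x^{-1}v$ is a solution with $\|\phi_x\|$ constant.

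### 4.2. The hypothesis on $D_M$ cannot be dropped

One might hope for a proof like Lott's, which is local on $M$ and uses no spectral theory. The following example shows that no argument local on $M$ can cover all the functions $f$ allowed in the theorem, even for $\lambda=0$.

Let $M=(-1,1)$ and $X=(0,1)\times M\subset\mathbb C$, with $h$ Euclidean. The $h$-harmonic spinors of one chirality are the holomorphic functions. For $j\geq1$ put
$$K_j=[2^{-j},1]\times[-1,1],\qquad S_j=\{2^{-j}\}\times[-1,1].$$
The compact sets $K_j$ and $S_{j+1}$ are disjoint, and their union has connected complement. Starting from $p_1=1$, Runge's theorem gives polynomials with
$$|p_{j+1}-p_j|\le2^{-j-1}\ \text{ on }K_j,\qquad |p_{j+1}|\le2^{-j-1}\ \text{ on }S_{j+1}.$$
Their limit $\phi$ is continuous on $(0,1]\times[-1,1]$ and holomorphic on $X$. It satisfies $|\phi-1|\le\frac12$ on $K_1$, and $|\phi|\le2^{1-j}$ on $S_j$ for $j\ge2$.

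Thus $m(x)=\|\phi_x\|^2$ is continuous, and $m<4^{2-j}$ near $2^{-j}$. For each $j\geq 2$ choose a smooth $\beta_j\ge0$ of integral $1$, supported in the part of $(2^{-j-1},2^{-j+1})$ where $m<4^{2-j}$. Choose a smooth $f_0>0$ with $f_0m\le1$, and let $f=f_0+\sum_j\beta_j$.

Then $f$ is not integrable at $0$, but $\int_0^1fm\,dx<\infty$. By (F1), $f^{-1/2}\phi$ is a nonzero $L^2$ harmonic spinor for $g=f^2h$.

### 4.3. Gradient conformal vector fields

For completeness we also derive the geometric corollary of the theorem. We use that the Dirac operator of a complete spin manifold is essentially self-adjoint [C].

**Corollary** [MM, Theorem 4.1]. *Let $(X,g)$ be a complete connected spin manifold. Suppose it carries an incomplete vector field $\xi$ which, outside a compact set $K$, is nowhere zero, conformal, and the gradient of a function $F$. Then $D_g$ has no $L^2$ eigenspinors.*

*Proof.* As in [MM], we construct $U$ by flowing a level set of $F$. Outside $K$, the endomorphism $\nabla\xi$ is symmetric with vanishing trace-free part. So $\nabla\xi=\alpha\,\mathrm{Id}$ for a function $\alpha$, and $d|\xi|^2=2\alpha\,dF$. It follows that the form $\omega=-dF/|\xi|$ is closed and that $\mathcal L_\xi(|\xi|^{-2}g)=0$.

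After possibly changing the signs of $\xi$ and $F$, there is a maximal integral curve $\gamma$ whose interval of definition has left endpoint $0$. Put $f(x)=|\xi(\gamma(x))|$. As $x\to0$ the curve leaves every compact set, so by completeness $f$ is not integrable at $0$. Neither is $(F\circ\gamma)'=f^2$, so $F(\gamma(x))\to-\infty$.

Let $B$ be a closed ball containing $K$ in its interior. Choose $\varepsilon$ so that $\gamma((0,\varepsilon])$ misses $B$ and $s:=F(\gamma(\varepsilon))<\min_{\partial B}F$. Let $M$ be the component of $\{p\notin B:F(p)=s\}$ through $\gamma(\varepsilon)$. This hypersurface is a closed subset of $X$, so it is complete.

The flow lines of the unit field $\nu=-\xi/|\xi|$ starting on $M$ decrease $F$. They therefore never reach $B$, and exist for all $t\ge0$. Let $\Phi:[0,\infty)\times M\to X$ be the flow map. Since $d\omega=0$ and $\omega(\nu)=1$, the flow preserves $\omega$, so $\Phi^*\omega=dt$. Hence $F\circ\Phi$ and $|\xi|\circ\Phi$ depend only on $t$. As $F\circ\Phi$ is strictly decreasing, $\Phi$ embeds $(0,\infty)\times M$ as an open set $U$, with slices orthogonal to $\xi$.

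Define $x\in(0,\varepsilon]$ by $t=\int_x^\varepsilon f$. Comparison with $\gamma$ gives $|\xi|=f(x)$ and $\xi=\partial_x$. The invariance of $|\xi|^{-2}g$ under $\xi$ now gives
$$g=f(x)^2(dx^2+h_M)\ \text{ on }U,\qquad h_M=f(\varepsilon)^{-2}g|_M .$$
Both $M$ and $X$ are complete. So $D_M$ is essentially self-adjoint and every $L^2$ eigenvalue of $D_g$ is real. The theorem applies. $\blacksquare$
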